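\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{RHP}{RHP}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Long-time asymptotics of the Novikov equation in solitonic regions\\ via a scalar Riemann--Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yang and Fan on the long-time behavior of the Novikov equation
\[
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\]
on a positive constant background. The singular $3\times3$ Riemann--Hilbert problem is replaced by a regular scalar problem on a hyperbola. An explicit substitution removes its jump, and one $\db$-estimate then covers all the space-time regions. No genericity assumption is needed. The errors $\mathcal O(t^{-1+\rho})$ and $\mathcal O(t^{-3/4})$ of Yang and Fan become $\mathcal O(t^{-1})$ and $\mathcal O(t^{-1+\rho})$, and some constants in their statement are corrected.
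\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns solutions of the Novikov equation
\[
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\]
that tend to a constant $\kappa>0$ as $x\to\pm\infty$. Writing the solution as $\kappa u(x-\kappa^2t,\kappa^2t)+\kappa$ leads to the Cauchy problem
\begin{align}
&(q^2)_t+\big((u^2+2u)q^2\big)_x=0,\qquad q=m^{1/3},\quad m=u-u_{xx}+1,\label{nov}\\
&u(\cdot,0)=u_0\in\mathcal S(\R),\qquad u_0-u_{0,xx}+1>0.\label{ic}
\end{align}
As in \cite{BSZ,YF}, we start from the global solution $u$ of this problem, which is smooth, of Schwartz class in $x$ locally uniformly in $t$, and has $m>0$. We describe it in the variables
\begin{equation}\label{y}
y=x-\int_x^\infty\big(q^2(s,t)-1\big)\,ds,\qquad \xi=\frac{y}{3t}.
\end{equation}

The equation comes from Novikov's classification \cite{Nov}. Hone and Wang \cite{HW} found its $3\times3$ Lax pair and its link with the Sawada--Kotera hierarchy. Multipeakons were computed by Hone, Lundmark and Szmigielski \cite{HLS}, and smooth multisolitons by Matsuno \cite{Mat}. Boutet de Monvel, Shepelsky and Zielinski \cite{BSZ} represented the solution of \eqref{nov}--\eqref{ic} by a matrix Riemann--Hilbert (RH) problem with poles at the sixth roots of unity. For the Degasperis--Procesi equation such poles disappear when the rows of the matrix are added \cite{BS}. It was pointed out in \cite{BSZ} that this device does not carry over directly, because the reconstruction formula for the Novikov equation involves more than the row sum.

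Yang and Fan \cite{YF} obtained the long-time asymptotics from the singular matrix problem itself. They used the Deift--Zhou method \cite{DZ} in the $\db$ form of \cite{MM,DMM,BJM}. Their proof, the only one we know, involves up to 24 parabolic cylinder models, six more local problems at the singular points, two small-norm RH problems, a correction with double poles and a $\db$-problem. A transition zone was later studied in \cite{WZF}.

Our proof of their result, Theorem \ref{main} in Section \ref{sec7}, rests on three observations.
\begin{itemize}
\item The solution can be read off from one scalar eigenfunction and its $y$-derivative. Both solve a regular scalar RH problem of the same form, so the singular matrix is never needed.
\item Since $m>0$, the poles of this problem are real and simple, with positive norming constants. The soliton part is then a linear system with a uniformly bounded inverse, and there are no solitons where the phase has stationary points.
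\item A lens of width proportional to the derivative of the phase removes the jump in all regions at once. The resulting function is known to exist, so an a priori estimate suffices. No singular integral operator has to be inverted.
\end{itemize}

Several ingredients are borrowed. The variable $y$ and the evaluation at zero spectral parameter are from \cite{BSZ}. The eigenfunctions are normalized as by Beals and Coifman \cite{BC}, and one of them is built from a Wronskian, as is customary for third-order operators \cite{Kaup,DTT}. The reality of the poles is an analogue of the results of \cite{LS,HLS} on the cubic string and its dual; we prove it by a Pr\"ufer-type argument. The conjugation in Section \ref{sec3} follows \cite{DZ,GT,BJM}, and points where the reflection coefficient has modulus one are treated for other equations in \cite{GT,CJ}. Non-analytic lenses come from \cite{MM,DMM}. Apart from textbook analysis, we quote only the Lax pair and the parabolic cylinder model of Its \cite{Its}. No result of \cite{YF} is used.

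The statement printed in \cite{YF} needs some corrections. For instance, the critical values $-1/8$ and $1$ are values of $y/(3t)$, not of $y/t$. We prove the corrected statement and list the differences after Theorem \ref{main}.

In Section \ref{sec2} we derive the scalar RH problem from the Lax pair. Section \ref{sec3} conjugates it by a function $T$, and Section \ref{sec4} turns it into a $\db$-equation. The poles and the $\db$-term are treated in Sections \ref{sec5} and \ref{sec6}, and the asymptotic formulas are assembled in Section \ref{sec7}.

\section{Direct scattering and a scalar RH problem}\label{sec2}

\subsection{Spectral analysis}

Put $U=u+1$. Let $(\Phi_1,\Phi_2,\Phi_3)^T$ solve the Lax pair of \cite[Lemma 2.1]{BSZ} with spectral parameter $z$, and set $\mu=z^2$ and $(\psi,\phi)=e^{-t/(3\mu)}(\Phi_2,z\Phi_3)$. The pair becomes the compatible system
\begin{align}
&\psi_x=m\phi,\qquad \phi_{xx}=\phi+\mu m\psi,\label{laxx}\\
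&\psi_t=\mu^{-1}(U\phi_x-U_x\phi-\psi),\label{laxt}
\end{align}
where $\psi_t$ is taken at fixed $y$. Since $\partial_x=q^2\partial_y$, system \eqref{laxx} is equivalent to
\begin{equation}\label{ode}
\psi_{yyy}-\psi_y-V\psi_y=\mu\psi,\qquad V=q_{yy}/q+q^{-4}-1\in\mathcal S(\R).
\end{equation}
If $\varphi,\tilde\varphi$ solve \eqref{ode} with $-\mu$ in place of $\mu$, differentiation shows that
\begin{equation}\label{br}
\{\varphi,\tilde\varphi\}:=\varphi_y\tilde\varphi_{yy}-\varphi_{yy}\tilde\varphi_y\ \text{ solves \eqref{ode}},\qquad
\{\varphi,\tilde\varphi\}_y=\mu(\varphi\tilde\varphi_y-\varphi_y\tilde\varphi).
\end{equation}

Write $\mu=\mu(\lambda)=\lambda^3-\lambda$. A root $\lambda$ of this cubic has the same real part as another root exactly when it lies on the hyperbola $\Sigma=\{3(\re\lambda)^2-(\im\lambda)^2=1\}$. Then $\mu$ is real and the roots are $\lambda,\bar\lambda,-2\re\lambda$. The branches $\Sigma_L,\Sigma_R$ of $\Sigma$ divide the plane into a left, a middle and a right domain $D_L,D_M,D_R$, in which $\lambda$ is the root with the smallest, middle and largest real part. We parametrize either branch by
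\[
\lambda=\ell(p)=\tfrac12\Big(ip\pm\sqrt{(p^2+4)/3}\Big),\qquad p\in\R .
\]
Thus $\bar\lambda=\ell(-p)$, $\lambda-\bar\lambda=ip$ and $|\lambda|^2=(1+p^2)/3$. The vertices $\pm1/\sqrt3$ correspond to $p=0$. Both branches are oriented upward, and the $+$ side is the left side, where $\im p>0$.

For a combination $\varphi$ of exponentials of modulus $e^{cy}$, we write $\psi\simeq\varphi$ if $\psi-\varphi$ and its first two derivatives are $o(e^{cy})$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, if the roots $\lambda_i$ are distinct, then at either end of the line \eqref{ode} has a basis of solutions $e_i\simeq e^{\lambda_iy}$. If their real parts are distinct, the successive approximations that define $e_i$ are locally uniform and analytic in $\mu$.

\begin{lemma}\label{jost}
For $\lambda\in\overline{D_R}$, equation \eqref{ode} has a solution $\psi^-(\lambda)\simeq e^{\lambda y}$ at $-\infty$. The functions $n_j=\lambda^{-j}e^{-\lambda y}\partial_y^j\psi^-$, $j=0,1,2$, are analytic in $D_R$, smooth on $\overline{D_R}$, and tend to $1$ as $\lambda\to\infty$. As $y\to+\infty$,
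\begin{equation}\label{ab}
\psi^-\simeq a e^{\lambda y}\ \text{ locally uniformly in }D_R,\qquad
\psi^-\simeq a e^{\lambda y}+b e^{\bar\lambda y}\ \text{ on }\Sigma_R,\ p\ne0 .
\end{equation}
The function $\mu'(\lambda)a(\lambda)$ is smooth on $\overline{D_R}$, all derivatives of $a-1$ of order $\geq0$ vanish at infinity, and $p\,b(\ell(p))\in\mathcal S(\R)$.
\end{lemma}

\begin{proof}
Let $k(s)=\frac1{2\pi i}\oint(z^3-z-\mu)^{-1}e^{zs}dz$, the contour enclosing all the roots. Variation of constants gives
\[
n_j(y)=1+\int_0^\infty\lambda^{1-j}e^{-\lambda s}k^{(j)}(s)\,(Vn_1)(y-s)\,ds .
\]
The kernels are analytic in $\lambda\neq0$. No root has real part greater than $\re\lambda$, so the kernels and each of their $\lambda$-derivatives are $\mathcal O((1+s)^C/|\lambda|)$ on $\overline{D_R}$. For $j=1$ we have a Volterra equation, and the derivatives of $n_1$ in $y$ and $\lambda$ solve the same equation with forcing terms built from lower derivatives. As $V\in\mathcal S$, the Neumann series shows that $n_j-1$ and each of its derivatives are $\mathcal O((1+|y|)^C/|\lambda|)$, with $C$ depending on the order. Letting $y\to+\infty$ gives \eqref{ab} with
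\[
a=1+\frac{\lambda}{\mu'(\lambda)}\int_\R Vn_1\,dy,\qquad b=\frac{\lambda}{\mu'(\bar\lambda)}\int_\R e^{ipy}Vn_1\,dy .
\]
The remaining claims follow, the last one by integration by parts.
\end{proof}

The reflection $y\to-y$ gives solutions $\psi^+(\lambda)\simeq e^{\lambda y}$ at $+\infty$ for $\lambda\in\overline{D_L}$, with the mirrored properties. For $\mu=0$, system \eqref{laxx} is solved by $\psi=e^{\pm x}(U\mp U_x)$, $\phi=\pm e^{\pm x}$. Hence
\begin{equation}\label{mu0}
\psi^-(1)=a(1)e^{x}(U-U_x),\qquad \psi^+(-1)=e^{-x}(U+U_x),\qquad a(1)=\lim_{x\to-\infty}e^{y-x}>0 .
\end{equation}

\begin{lemma}\label{pos}
{\rm(a)} For real $\mu$, no nonzero solution of \eqref{ode} decays exponentially, with two derivatives, at both ends of the line.

{\rm(b)} If $\lambda\ge1$, then $\psi^->0$. If $\lambda\in D_R$ and $\im\lambda>0$, then $\psi^-\neq0$ and $\im(\psi^-_y/\psi^-)>0$ for all $y$.
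\end{lemma}

\begin{proof}
(a) By \eqref{laxx}, $-\int(|\phi_x|^2+|\phi|^2)\,dx=\mu\int\psi\bar\psi_x\,dx$, and the right side has real part zero.

(b) With $\eta=\phi_x+\phi$, system \eqref{laxx} takes the cyclic form
\[
\psi_x=m\phi,\qquad\phi_x=\eta-\phi,\qquad\eta_x=\eta+\mu m\psi .
\]
For $\mu\ge0$ it preserves positivity, which proves the first claim. For the second, put $w_1=\phi/\psi$, $w_2=\eta/\phi$, $w_3=\mu\psi/\eta$ and $\vartheta_j=\arg w_j$. Then $w_1w_2w_3=\mu$ and
\begin{equation}\label{logd}
\psi_x/\psi=mw_1,\qquad\phi_x/\phi=w_2-1,\qquad\eta_x/\eta=1+mw_3 .
\end{equation}
At $-\infty$ we have $(w_1,w_2,w_3)\to(\lambda,\lambda+1,\lambda-1)$. These limits have positive arguments with sum less than $2\pi$. Since $\im\mu>0$, the sum is $\arg\mu\in(0,\pi)$.

Let $(-\infty,x_0)$ be the maximal interval on which $\psi\phi\eta\ne0$ and all $\vartheta_j>0$. There $0<\vartheta_j<\arg\mu<\pi$. Suppose $x_0<\infty$. If one of $\psi,\phi,\eta$ vanished at $x_0$, the zero would have finite order $n$, and the logarithmic derivative would be asymptotic to $n/(x-x_0)$. By \eqref{logd} some $\vartheta_j$ would tend to $\pi$, which is impossible. So the $w_j$ are bounded near $x_0$. Now \eqref{logd} gives
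\[
\partial_x\vartheta_1=\im w_2-m\im w_1,\qquad \partial_x\vartheta_2=m\im w_3-\im w_2,\qquad \partial_x\vartheta_3=m\im w_1-m\im w_3 .
\]
Thus $\partial_x\vartheta_j\ge-C\vartheta_j$ near $x_0$, so $\vartheta_j(x_0)>0$, contrary to maximality. Hence $x_0=\infty$, and $\psi_y/\psi=qw_1$ has positive imaginary part.
\end{proof}

\subsection{Scattering data}

For $\alpha\in(1/\sqrt3,1)$, the other roots of $\mu(\lambda)=\mu(\alpha)$ are $\beta\in(0,1/\sqrt3)$ and $-\alpha-\beta$. They satisfy $3\alpha\beta=1-(\alpha-\beta)^2$, and $\beta$ decreases as $\alpha$ increases.

\begin{Proposition}\label{data}
{\rm(a)} The function $a$ has no zeros on $\Sigma_R$. There is $d\in\{0,1\}$ such that $(\lambda-1/\sqrt3)^da$ is smooth and nonzero at the vertex. The function $r=b/a$ is of Schwartz class in $p$, and $1-|r|^2$ is $p^{2d}$ times a smooth positive function.

{\rm(b)} In $D_R$, $a$ has finitely many zeros $\alpha_1,\dots,\alpha_N$. They are simple and lie in $(1/\sqrt3,1)$. Moreover $\psi^-(\alpha_n)\simeq b_ne^{\beta_ny}$ at $+\infty$, and $c_n:=b_n/a'(\alpha_n)>0$.

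{\rm(c)} The function $a$ does not depend on $t$, while $r$ and $c_n$ evolve by the factors $e^{t/\bar\lambda-t/\lambda}$ and $e^{t/\beta_n-t/\alpha_n}$.
\end{Proposition}

\begin{proof}
Note that $\psi^-(\bar\lambda)=\overline{\psi^-(\lambda)}$. By Lemma \ref{pos}(b), \eqref{ab} and Hurwitz's theorem, $a\ne0$ in $D_R\setminus(1/\sqrt3,1]$. With \eqref{mu0} this gives $a>0$ on $[1,\infty)$.

(a) For $\lambda\in\Sigma_R$ with $p\neq0$, the behavior at $-\infty$ shows that $\{\psi^-(\lambda),\psi^-(\bar\lambda)\}=-ip|\lambda|^2\psi^-(2\re\lambda)$. Comparing the two sides at $+\infty$ gives
\[
|a|^2-|b|^2=a(2\re\lambda),
\]
and the right side is bounded below by a positive constant. Take $d=1$ if $\mu'a\ne0$ at the vertex; then $r=(pb)/(pa)$ is smooth. Otherwise take $d=0$. Then $a$ is smooth and nonzero at the vertex, and $b$ is smooth because $pb$ is smooth and $|b|<|a|$. In both cases $1-|r|^2=a(2\re\lambda)/|a|^2$ has the stated form.

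(b) The zeros accumulate neither at the vertex nor at $1$, so there are finitely many. Let $a\sim C(\lambda-\alpha)^j$ at a zero $\alpha$. Near $\alpha$, expand $\psi^-=ae_R+\tilde be_M+\tilde ce_L$ in Levinson's basis at $+\infty$, labeled by the position of the roots. The numbers $C$ and $b_*=\tilde b(\alpha)$ are real, and $b_*\ne0$ by Lemma \ref{pos}(a). Put $\lambda=\alpha+\sigma e^{-(\alpha-\beta)y/j}$ with $\im\sigma>0$, and let $y\to+\infty$. Then
\[
e^{-\beta y}\psi^-\to C\sigma^j+b_*,\qquad e^{-\beta y}\psi_y^-\to\alpha C\sigma^j+\beta b_* .
\]
Lemma \ref{pos}(b) now gives $(\alpha-\beta)Cb_*\im\sigma^j\ge0$ whenever $\im\sigma>0$. This forces $j=1$ and $Cb_*>0$.

(c) Let $\mu\neq0$ and insert $e^{t/\lambda}\psi^-$ in \eqref{laxt}. By compatibility, the difference of the two sides solves \eqref{ode}. It is $o(e^{\lambda y})$ at $-\infty$, so it vanishes. At $+\infty$, equation \eqref{laxt} multiplies the coefficient of each leading exponential $e^{\lambda_iy}$ by $e^{t/\lambda_i}$, which is the claim.
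\end{proof}

From now on $r$ and $c_n$ denote the values at $t=0$. We extend them by
\begin{equation}\label{ext}
r(\lambda)=r(-\bar\lambda)\frac{\lambda(2\lambda+\bar\lambda)}{\bar\lambda(2\bar\lambda+\lambda)}\quad(\lambda\in\Sigma_L),\qquad
(\alpha_{-n},\beta_{-n},c_{-n})=\Big(-\beta_n,-\alpha_n,\frac{\beta_n}{\alpha_n}c_n\Big).
\end{equation}
Then $r(\bar\lambda)=\overline{r(\lambda)}$ and $|r(-\lambda)|=|r(\lambda)|$ on $\Sigma$, and $c_n>0$ for $n=\pm1,\dots,\pm N$. Any two of the intervals $[\beta_n,\alpha_n]\subset(-1,1)$ are strictly nested or disjoint. Therefore
\begin{equation}\label{cross}
\varpi_{nk}:=\frac{(\alpha_n-\alpha_k)(\beta_n-\beta_k)}{(\alpha_n-\beta_k)(\beta_n-\alpha_k)}>0\quad(n\ne k),\qquad \frac{\pm1-\beta_n}{\pm1-\alpha_n}>0 .
\end{equation}

\subsection{Set up of the scalar RH problem}

For $\lambda\in D_M$ let $\lambda_L\in D_L$ and $\lambda_R\in D_R$ be the other two roots. They are analytic and distinct near $\overline{D_M}$. Define
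\begin{equation}\label{psi}
\psi(\lambda)=\begin{cases}
\psi^+(\lambda),&\lambda\in D_L,\\[3pt]
\dfrac{\{\psi^-(-\lambda_L),\psi^+(-\lambda_R)\}}{\lambda_L\lambda_R(\lambda_L-\lambda_R)\,a(-\lambda_L)},&\lambda\in D_M,\\[10pt]
\psi^-(\lambda)/a(\lambda),&\lambda\in D_R,
\end{cases}
\qquad f=e^{-\lambda y}\psi,\qquad g=\frac{e^{-\lambda y}\psi_y}{\lambda}.
\end{equation}
The dependence on $(y,t)$ will enter through
\[
\theta(p)=3p\Big(\xi-\frac1{1+p^2}\Big),\qquad
\gamma_n=c_ne^{-3t(\alpha_n-\beta_n)(\xi-\xi_n)},\qquad \xi_n=\frac1{3\alpha_n\beta_n}>1 .
\]

\begin{RHP}\label{rhp}
Find a scalar function $f(\lambda)$ such that:

$\blacktriangleright$ Analyticity: $f$ is analytic in $\C\setminus\Sigma$ except for at most simple poles at the $\alpha_n$, and is continuous up to $\Sigma$ from each side;

$\blacktriangleright$ Jump condition: $f_-(\lambda)=f_+(\lambda)+r(\lambda)e^{-it\theta(p)}f_+(\bar\lambda)$ for $\lambda=\ell(p)\in\Sigma$;

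$\blacktriangleright$ Asymptotic behavior: $f\to1$ as $\lambda\to\infty$, and $f(\ell(p))=\mathcal O(|p|^d)$ as $p\to0$ with $\im p<0$;

$\blacktriangleright$ Residue conditions: $\res_{\alpha_n}f=\gamma_nf(\beta_n)$ for $n=\pm1,\dots,\pm N$.
\end{RHP}

\begin{Proposition}\label{rep}
The function $f$ in \eqref{psi} solves RHP \ref{rhp}. The function $g$ solves it with $r,c_n$ replaced by $r\bar\lambda/\lambda$, $c_n\beta_n/\alpha_n$. Moreover
\begin{equation}\label{rec}
x=y+\frac12\log\frac{g(1)}{g(-1)},\qquad u+1=\frac12\big(f(-1)e^{x-y}+f(1)e^{y-x}\big).
\end{equation}
\end{Proposition}

\begin{proof}
The analyticity and asymptotic conditions follow from Lemma \ref{jost}, Proposition \ref{data} and \eqref{br}. The factor $\mu$ in \eqref{br} shows that $g$ is regular at $0$. By \eqref{mu0}, $f(\pm1)=e^{\pm(x-y)}(U\mp U_x)$ and $g(\pm1)=qe^{\pm(x-y)}$, which gives \eqref{rec}. In view of Proposition \ref{data}(c), it remains to prove at a fixed time, say $t=0$, that
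\begin{equation}\label{rel}
\psi_-(\lambda)=\psi_+(\lambda)+r(\lambda)\psi_+(\bar\lambda)\quad(\lambda\in\Sigma,\ p\ne0),\qquad\res_{\alpha_n}\psi=c_n\psi(\beta_n).
\end{equation}
Indeed, these are the conditions for $f$, and their $y$-derivatives are the conditions for $g$.

Insert \eqref{ab} and its mirror image in \eqref{psi}. We find that $\psi(\lambda)=\mathcal O(e^{\lambda y})$ at $-\infty$, also on both sides of $\Sigma$. At $+\infty$ we find $\psi(\lambda)\simeq e^{\lambda y}$ off $\Sigma$, while on $\Sigma$
\[
\psi_+(\lambda)\simeq e^{\lambda y},\qquad\psi_-(\lambda)\simeq e^{\lambda y}+r(\lambda)e^{\bar\lambda y}.
\]
On $\Sigma_L$ this uses $\lambda_L=\bar\lambda$, $\lambda_R=-\lambda-\bar\lambda$ and \eqref{ext}. Also $\res_{\alpha_n}\psi\simeq c_ne^{\beta_ny}$. This is clear for positive indices. At the pole $-\beta_n$, $n>0$, drop the index $n$ on $\alpha,\beta$. Then $\lambda_L=-\alpha$, $\lambda_R=\alpha+\beta$ and $-d\lambda_L/d\lambda=(\beta+\lambda_R)/(\alpha+\lambda_R)$. The numerator in \eqref{psi} is $\simeq b_n\beta\lambda_R(\beta+\lambda_R)e^{-\alpha y}$, and the denominator has derivative $a'(\alpha)\alpha\lambda_R(\beta+\lambda_R)$. Their quotient is $c_{-n}e^{\beta_{-n}y}$, as required.

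So in each relation \eqref{rel} the leading exponentials at $+\infty$ cancel in the difference of the two sides. On $\Sigma_L$ and for $n<0$, these exponentials belong to the roots of smallest real part, so the difference is zero. On $\Sigma_R$ and for $n>0$, the difference is a multiple of the solution $\psi^+$ belonging to the negative root. It then decays at both ends, and vanishes by Lemma \ref{pos}(a).
\end{proof}

The data for $g$ have the same $|r|$, $\alpha_n$ and $\beta_n$ as those for $f$. They also have the same smoothness, conjugation symmetry and signs. Sections \ref{sec3}--\ref{sec6} use nothing else, so they apply to both functions.

\section{Normalization of the RH problem}\label{sec3}

\subsection{Stationary phase points}

For real $s$ we have $\theta'(s)=3\big(\xi-(1-s^2)(1+s^2)^{-2}\big)$. As $\theta$ is odd, its stationary points for $\xi\ne-1/8,1$ are $\pm p_0$, where $p_0$ runs over
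\[
S=\{p_0\in\R:\ \theta'(p_0)=0,\ \theta''(p_0)>0\}.
\]
This set is empty for $\xi<-1/8$ and for $\xi>1$. It has two elements for $-1/8<\xi<0$ and one for $0\le\xi<1$, and it never contains $0$.

Let $\xi$ range over $K$, where $K$ is either $\{0\}$ or a compact interval, possibly a point, that avoids $-1/8,0,1$. Constants may depend on $K$ and $u_0$, and $t$ is large. Choose an index set $\lozenge=-\lozenge$ that contains every $n$ with $\xi_n\in K$. If $K\subset(-\infty,1)$ there is no such $n$, and we take $\lozenge=\emptyset$. Put
\[
\Delta=\{n\notin\lozenge:\ \xi_n>\xi\},\qquad\nabla=\{n\notin\lozenge:\ \xi_n<\xi\}.
\]
Then $\gamma_n$ is exponentially large in $t$ for $n\in\Delta$ and exponentially small for $n\in\nabla$.

Fix a small $\delta>0$ and let $\Omega=\{p=s+iv:|v|<3\delta\}$. The two maps $\ell$ are conformal and bi-Lipschitz on $\Omega$. Their images are disjoint and stay away from $\pm1$, $\alpha_n$ and $\beta_n$.

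\subsection{Conjugation}

Let $\nu=-\frac1{2\pi}\log(1-|r|^2)$, which is the same even function of $p$ on both branches. Let $I(\xi)$ be the part of $\Sigma$ where $\theta'<0$, and define
\begin{equation}\label{T}
T(\lambda)=\prod_{n\in\Delta}\frac{\lambda-\alpha_n}{\lambda-\beta_n}\,\exp\Big(i\int_{I(\xi)}\frac{\nu(z)\,dz}{z-\lambda}\Big).
\end{equation}
On each branch put
\[
H(p)=(Tf)(\ell(p)),\qquad R(s)=r(\ell(s))\frac{T_-(\ell(s))}{T_-(\ell(-s))},\qquad\epsilon=\sgn\theta'(s).
\]

\begin{Proposition}\label{proT}
{\rm(a)} $T(\lambda)T(-\lambda)=1$, $T(\infty)=1$, $T(\pm1)>0$, and $T(\alpha_n)/T(\beta_n)>0$ for $n\notin\Delta$.

{\rm(b)} $R(-s)=\overline{R(s)}$. Away from $\pm S$, $R$ is smooth, and $R,R'$ decrease rapidly. Near $p_0\in S$,
\[
R(s)=\tilde R(s)\,|s-p_0|^{2i\nu(s)},\qquad\tilde R\text{ smooth},\quad|\tilde R|=|r| .
\]

{\rm(c)} For each $(y,t)$, the function $H$ is bounded in $\Omega$, and
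\begin{equation}\label{Hjump}
H_-(s)-H_+(s)=R(s)e^{-it\theta(s)}H_\epsilon(-s).
\end{equation}
\end{Proposition}

\begin{proof}
The maps $z\mapsto\bar z$ and $z\mapsto-z$ preserve $\nu$ and $I(\xi)$ and reverse the orientation. Hence $T(\bar\lambda)=\overline{T(\lambda)}$ and $T(-\lambda)=1/T(\lambda)$. With \eqref{cross} this proves (a), and it shows that $R=re^{2i\arg T_-}$. As $\nu$ is of Schwartz class at infinity, the Cauchy integral in \eqref{T} and its derivative tend to $0$ there, uniformly up to $\Sigma$.

The kernel $\ell'(\sigma)/(\ell(\sigma)-\ell(p))-1/(\sigma-p)$ is analytic. So near any real point, $\log T(\ell(p))$ differs by an analytic function from $i\int\nu(\sigma)(\sigma-p)^{-1}d\sigma$, taken over the nearby part of $\{\theta'<0\}$. This integral is smooth up to the axis from each side, except in two cases.

Near $p_0\in S$ it equals $i\nu(s)\log(p-p_0)$ plus a bounded function that is smooth on the axis. This gives the form of $R$ and the boundedness of $T$ there. The point $-p_0$ is symmetric.

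Near $0$, if $\xi<1$, the function $\log(1-|r|^2)$ equals $d\log\frac{\sigma}{\sigma+i}+d\log\frac\sigma{\sigma-i}$ plus a smooth function. Up to nonvanishing factors that are smooth from each side, $T(\ell(p))$ is therefore $(p/(p+i))^d$ for $v>0$ and $((p-i)/p)^d$ for $v<0$. So $R$ is smooth at $0$. Also $H$ is bounded there, since $f=\mathcal O(|p|^d)$ for $v<0$.

Where $\theta'>0$, $T$ has no jump and \eqref{Hjump} is the jump condition for $f$. Where $\theta'<0$, we have $T_+=(1-|r|^2)T_-$, and the jump conditions at $\lambda$ and $\bar\lambda$ combine to
\[
f_-(\lambda)-(1-|r|^2)f_+(\lambda)=re^{-it\theta}f_-(\bar\lambda).
\]
Multiplying by $T_-(\lambda)$ gives \eqref{Hjump}.
\end{proof}

\section{A pure $\db$-problem}\label{sec4}

We work on either branch with the row vector $\mathbf H(p)=(H(p),H(-p))$. The $2\times2$ matrix units are denoted by $E_{12},E_{21}$, and the Pauli matrices by $\sigma_1,\sigma_3$.

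\subsection{Opening $\db$-lenses}

Take an even function $\chi_0\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and a small $\varepsilon>0$. Put
\[
A(p)=\chi_0\Big(\frac{v}{\varepsilon\theta'(s)}\Big),\qquad p=s+iv,
\]
with $A=0$ where $\theta'(s)=0$. For a function $Q$ on the real axis define
\begin{equation}\label{B}
B[Q](p)=-\epsilon A(p)\begin{cases}Q(s)\,e^{-it\theta(p)}E_{21},&\epsilon v<0,\\[2pt]
\overline{Q(s)}\,e^{it\theta(p)}E_{12},&\epsilon v>0 .\end{cases}
\end{equation}
The functions $\theta',\theta''$ are bounded in $\Omega$. So $A$ is supported in $|v|\le\delta$, $|\nabla A|\lesssim1/|\theta'(s)|$, and $\im\theta(p)=v\theta'(s)+\mathcal O(v^2)$. On the support of $A$, the exponentials in \eqref{B} therefore have modulus at most $e^{-t|v\theta'(s)|/2}$. With $M_Q=|Q'|+|Q/\theta'|$ we obtain, off the axis,
\begin{equation}\label{dB}
|\db B[Q]|\lesssim M_Q(s),\qquad\int|\db B[Q]|\,dv\lesssim M_Q(s)\min\Big(|\theta'(s)|,\frac1{t|\theta'(s)|}\Big).
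\end{equation}

Let $B=B[R]$. Then $B(-p)=\sigma_1B(p)\sigma_1$, and \eqref{Hjump} says exactly that $\mathbf H(I+B)$ has no jump on the axis. Since $B\,\db B=0$,
\begin{equation}\label{step1}
\db\big(\mathbf H(I+B)\big)=\mathbf H(I+B)\,\db B .
\end{equation}

\subsection{The local model at the phase points}

By \eqref{dB}, $\db B$ is small in $L^1$ away from $\pm S$. Near these points we cancel its main part with the parabolic cylinder model, which we quote in the following form.

\begin{lemma}[\cite{Its,DZ}; see also \cite{DMM}]\label{pc}
Let $|\hat r|<1$, $\hat\nu=-\frac1{2\pi}\log(1-|\hat r|^2)$ and $\epsilon=\sgn\re\zeta$. Put
\[
B^{pc}(\zeta)=-\epsilon\begin{cases}\hat r\,(\epsilon\zeta)^{2i\hat\nu}e^{-i\zeta^2/2}E_{21},&-\pi/4<\arg(\epsilon\zeta)<0,\\[2pt]
\bar{\hat r}\,(\epsilon\zeta)^{-2i\hat\nu}e^{i\zeta^2/2}E_{12},&0<\arg(\epsilon\zeta)<\pi/4,\end{cases}
\]
and $B^{pc}=0$ elsewhere. There is a bounded analytic matrix $P$ on $\C\setminus\R$, with $\det P=1$, such that $P(I+B^{pc})$ is continuous across $\R\setminus\{0\}$ and, as $\zeta\to\infty$,
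\begin{equation}\label{h}
P(I+B^{pc})=I+\frac{P_1}{\zeta}+\mathcal O(\zeta^{-2}),\qquad
P_1=\begin{pmatrix}0&\bar h\\h&0\end{pmatrix},\qquad
h=\sqrt{\hat\nu}\,e^{i(\arg\hat r+\arg\Gamma(i\hat\nu)-\pi/4)} .
\end{equation}
The bounds are uniform for $\hat r$ in compact subsets of the unit disk.
\end{lemma}

To match the usual notation, $P=\sigma_1\Psi e^{i\zeta^2\sigma_3/4}\zeta^{-i\hat\nu\sigma_3}\sigma_1$, where $\Psi$ is the matrix of parabolic cylinder functions with constant jump $\left(\begin{smallmatrix}1-|\hat r|^2&-\hat r\\ \bar{\hat r}&1\end{smallmatrix}\right)$ on $\R$. For $\hat r=0$ one has $P=I$ and $h=0$.

Fix $p_0\in S$. In the disk $|p-p_0|<2\delta$ use the conformal coordinate $\zeta=\sqrt{2t(\theta(p)-\theta(p_0))}$ with $\zeta'(p_0)=\sqrt{t\theta''(p_0)}$. Set
\begin{equation}\label{rhat}
\hat r=\tilde R(p_0)\big(t\theta''(p_0)\big)^{-i\nu(p_0)}e^{-it\theta(p_0)},\qquad
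R^0(s)=\tilde R(p_0)\Big|\frac{\zeta(s)}{\zeta'(p_0)}\Big|^{2i\nu(p_0)},
\end{equation}
and $X=P(\zeta)(I+B[R^0])$. The matrices $B[R^0]$ and $B^{pc}$ have the same boundary values on the axis. So $X$ is bounded and continuous for $p\ne p_0$, with $\det X=1$ and $\db X=X\,\db B[R^0]$.

For small $\varepsilon$, both $B[R^0]$ and $B^{pc}$ vanish outside the sectors $|\arg(\pm\zeta)|<\pi/4$. Consider the part of these sectors in the annulus $\delta\le|p-p_0|\le2\delta$. There the coefficients of $e^{\mp it\theta}$ in the two matrices are Lipschitz, uniformly in $t$, and agree at $v=0$. Thus $B[R^0]-B^{pc}=\mathcal O(|v|e^{-ct|v|})=\mathcal O(t^{-1})$, and
\begin{equation}\label{match}
X^{-1}=I-P_1/\zeta+\mathcal O(t^{-1}),\qquad\delta\le|p-p_0|\le2\delta .
\end{equation}

Let $\chi$ be a smooth cutoff supported in the disk and equal to $1$ for $|p-p_0|\le\delta$. Define $Z=I+\chi(X^{-1}-I)$ in the disk about each $p_0\in S$, $Z(p)=\sigma_1Z(-p)\sigma_1$ in the disk about $-p_0$, and $Z=I$ elsewhere. By \eqref{match}, $Z$ and $Z^{-1}$ are uniformly bounded.

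\subsection{The $\db$-equation}

Define $F=Tf$ outside the two strips $\ell(\Omega)$, and inside them by
\begin{equation}\label{F}
\mathbf F(p):=\big(F(\ell(p)),F(\ell(-p))\big)=\mathbf H(p)\big(I+B(p)\big)Z(p).
\end{equation}
This is consistent by the symmetries of $B$ and $Z$. The function $F$ has no jumps, tends to $1$ at infinity, and for each $(y,t)$ is bounded in the strips.

\begin{Proposition}\label{proW}
We have $\db\mathbf F=\mathbf F(W^0+W^1)$ in $\Omega$. Here $W^0=-(\db\chi)P_1/\zeta$ in the disk about $p_0\in S$, $W^0(p)=-\sigma_1W^0(-p)\sigma_1$ in the disk about $-p_0$, and $W^0=0$ elsewhere. The remainder satisfies
\[
\|W^1\|_{L^1}\lesssim t^{-1}\log^2t,\qquad\|W^1\|_{L^k}\le C_k\quad(1\le k<\infty).
\]
If $S=\emptyset$, the factor $\log^2t$ can be omitted.
\end{Proposition}

\begin{proof}
By \eqref{step1}, $\db\mathbf F=\mathbf FW$ with $ZW=(\db B)Z+\db Z$. Outside the disks $W=\db B$. In the disk about $p_0$ we use $\db X^{-1}=-\db B[R^0]X^{-1}$ to get
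\[
ZW=(1-\chi)\,\db B+\chi\,\db B[R-R^0]\,X^{-1}+(\db\chi)(X^{-1}-I).
\]
By \eqref{match}, the last term contributes $W^0+\mathcal O(t^{-1})$ to $W$.

Outside the disks, and on the support of $(1-\chi)B$, the relevant values of $s$ stay away from $\pm S$. There $1/|\theta'|\lesssim1+s^2$, also when $\xi=0$. So \eqref{dB} and Proposition \ref{proT}(b) show that this part is bounded and has $L^1$ norm $\mathcal O(t^{-1})$.

For the middle term put $Q=R-R^0$ and $\tau=|s-p_0|$. Proposition \ref{proT}(b) gives $|Q|\lesssim\tau|\log\tau|$ and $|Q'|\lesssim|\log\tau|$, so $M_Q\lesssim|\log\tau|$. By \eqref{dB}, this term is bounded in every $L^k$, and its $L^1$ norm is at most a constant times
\[
\int_0^{2\delta}|\log\tau|\min\big(\tau,(t\tau)^{-1}\big)\,d\tau\lesssim t^{-1}\log^2t .\qedhere
\]
\end{proof}

\section{Contribution from the discrete spectrum}\label{sec5}

The poles of $F$ are those of $Tf$. With $\tilde\gamma_n=\gamma_nT(\alpha_n)/T(\beta_n)>0$ for $n\notin\Delta$, the residue conditions become
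\begin{equation}\label{resF}
\res_{\alpha_n}F=\tilde\gamma_nF(\beta_n)\quad(n\notin\Delta),\qquad
\res_{\beta_n}F=\frac{\res_{\beta_n}T}{\gamma_nT'(\alpha_n)}F(\alpha_n)\quad(n\in\Delta).
\end{equation}
For $n\in\Delta\cup\nabla$ the coefficients are $\mathcal O(e^{-ct})$. If only the poles in $\lozenge$ are kept and $\db F$ is dropped, the problem is solved by
\begin{equation}\label{sol}
f^\lozenge(\lambda)=1+\sum_{n\in\lozenge}\frac{z_n}{\lambda-\alpha_n},\qquad(\mathsf D+\mathsf C)z=(1,\dots,1)^T,
\end{equation}
where $\mathsf D=\operatorname{diag}(1/\tilde\gamma_n)$ and $\mathsf C_{nk}=1/(\alpha_k-\beta_n)$.

\begin{lemma}\label{lemsol}
The matrix $(\mathsf D+\mathsf C)^{-1}$ is bounded, and $f^\lozenge(\pm1)$ lie between two positive constants, uniformly over all positive values of the $\tilde\gamma_n$.
\end{lemma}

\begin{proof}
By Cauchy's determinant formula and \eqref{cross}, each principal minor
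\[
\det\mathsf C_J=\prod_{n\in J}(\alpha_n-\beta_n)^{-1}\prod_{n,k\in J,\ n<k}\varpi_{nk}
\]
is positive. So all coefficients in $\det(\mathsf D+\mathsf C)=\sum_{J\subset\lozenge}\det\mathsf C_J\prod_{n\in\lozenge\setminus J}\tilde\gamma_n^{-1}$ are positive. Every cofactor is a fixed linear combination of the same monomials, which proves the first claim.

The determinant formula for a rank-one perturbation gives $f^\lozenge(\lambda)=\det(\mathsf D+\mathsf C')/\det(\mathsf D+\mathsf C)$, where
\[
\mathsf C'_{nk}=\mathsf C_{nk}+\frac1{\lambda-\alpha_k}=\frac{\lambda-\beta_n}{\lambda-\alpha_k}\,\mathsf C_{nk}.
\]
Hence $f^\lozenge(\lambda)$ is a convex combination of the numbers $\prod_{n\in J}(\lambda-\beta_n)/(\lambda-\alpha_n)$. These are positive at $\lambda=\pm1$.
\end{proof}

Define $g^\lozenge$ by \eqref{sol} with $\tilde\gamma_n\beta_n/\alpha_n$ in place of $\tilde\gamma_n$, and put
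\begin{equation}\label{usol}
c^\lozenge(y,t)=\frac12\log\frac{g^\lozenge(1)}{g^\lozenge(-1)},\qquad
u^\lozenge(y,t)=\frac12\big(f^\lozenge(-1)e^{c^\lozenge}+f^\lozenge(1)e^{-c^\lozenge}\big)-1 .
\end{equation}
This is the reconstruction \eqref{rec} for the reflectionless data $\{\alpha_n,\ c_nT(\alpha_n)/T(\beta_n)\}_{n\in\lozenge}$. Thus $u^\lozenge$, with $x=y+c^\lozenge$, is the multisoliton with these data; compare \cite{Mat,BSZ}. If $\lozenge=\emptyset$, then $u^\lozenge=c^\lozenge=0$.

\section{Contribution from the $\db$-term}\label{sec6}

For $p_0\in S$ and each of the two branches put
\begin{equation}\label{om}
\lambda_0=\ell(p_0),\qquad\omega_0=\frac{2h\,\ell'(p_0)}{\sqrt{\theta''(p_0)}},
\end{equation}
with $h$ given by \eqref{h} and \eqref{rhat}. Sums over $\lambda_0$ run over these $2|S|$ points.

\begin{Proposition}\label{proF}
If $S=\emptyset$, then $F(\pm1)=f^\lozenge(\pm1)+\mathcal O(t^{-1})$. If $S\neq\emptyset$, then for every $\rho>0$
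\[
F(\pm1)=1+t^{-1/2}\sum_{\lambda_0}\re\frac{\omega_0}{\pm1-\lambda_0}+\mathcal O(t^{-1+\rho}).
\]
\end{Proposition}

\begin{proof}
We may assume $\rho<1/2$. Let $\mathcal X$ consist of the two strips, the points $\pm1$, and the points at which $F$ is evaluated on the right sides of \eqref{resF}. This set stays away from the poles of $F$, and $\|F\|:=\sup_{\mathcal X}|F|$ is finite for each $(y,t)$.

In the strips $F$ is bounded, and it is continuous except at finitely many points. So Proposition \ref{proW} holds in the sense of distributions. The Cauchy--Green formula and Liouville's theorem give
\begin{equation}\label{CG}
F=1+\sum_{n\in\lozenge}\frac{\res_{\alpha_n}F}{\lambda-\alpha_n}+\mathcal E,\qquad
\mathcal E(\lambda)=\frac1\pi\sum_{\ell}\iint_\Omega\frac{\big(\mathbf F(W^0+W^1)\big)_1\,\ell'(p)}{\lambda-\ell(p)}\,ds\,dv+\mathcal O(e^{-ct}\|F\|)
\end{equation}
on $\mathcal X$. The last term is the sum of the polar parts with $n\notin\lozenge$. By \eqref{resF}, the residues in \eqref{CG} solve the linear system in \eqref{sol} with right side $(1+\mathcal E(\beta_n))_n$. Lemma \ref{lemsol} yields
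\begin{equation}\label{comp}
|F(\lambda)-f^\lozenge(\lambda)|\lesssim|\mathcal E(\lambda)|+\sum_{n\in\lozenge}|\mathcal E(\beta_n)|,\qquad\lambda\in\mathcal X .
\end{equation}

The matrix $W^0$ is $\mathcal O(t^{-1/2})$ and has bounded support. For $W^1$ we split the integral at $|\lambda-\ell(p)|=t^{-1/2}$ and use H\"older's inequality with $k=1/\rho$:
\[
\iint_\Omega\frac{|W^1|}{|\lambda-\ell(p)|}\,ds\,dv\lesssim t^{1/2}\|W^1\|_{L^1}+t^{-1/2+1/k}\|W^1\|_{L^k}\lesssim t^{-1/2+\rho}.
\]
Hence $\|F-f^\lozenge\|\lesssim t^{-1/2+\rho}\|F\|$. Since $\|f^\lozenge\|\lesssim1$ and $\|F\|<\infty$, for large $t$ we get
\begin{equation}\label{apriori}
\|F\|\lesssim1,\qquad\|F-f^\lozenge\|\lesssim t^{-1/2+\rho}.
\end{equation}

At $\lambda=\pm1$ and $\lambda=\beta_n$ the kernel in \eqref{CG} is bounded, so $W^1$ contributes $\mathcal O(\|W^1\|_{L^1})$ to $\mathcal E$. If $S=\emptyset$, this and \eqref{comp} finish the proof.

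If $S\ne\emptyset$, then $\xi<1$, so $\lozenge=\emptyset$ and $f^\lozenge=1$. By \eqref{apriori}, replacing $\mathbf FW^0$ by $(1,1)W^0$ costs $\mathcal O(t^{-1+\rho})$. For $\lambda=\pm1$, the disk about $p_0$ then contributes
\[
-\frac h\pi\iint\frac{\db\chi\;\ell'(p)}{\zeta(p)\,(\lambda-\ell(p))}\,ds\,dv=\frac{h\,\ell'(p_0)}{\zeta'(p_0)(\lambda-\lambda_0)}=\frac{t^{-1/2}}2\,\frac{\omega_0}{\lambda-\lambda_0},
\]
again by the Cauchy--Green formula. For the disk about $-p_0$, the substitution $p\to-p$ gives the same integral with $\bar h$ in place of $h$ and the map $p\mapsto\ell(-p)$ in place of $\ell$. Its value is the complex conjugate.
\end{proof}

\section{Long-time asymptotic behavior}\label{sec7}

Let $G$ be obtained from $g$ as $F$ was from $f$. The function $T$ is the same for both. Proposition \ref{proF} holds for $G$ with $g^\lozenge$ and $\omega_0\bar\lambda_0/\lambda_0$ in place of $f^\lozenge$ and $\omega_0$. At $\lambda=\pm1$ we have $f=F/T$ and $g=G/T$. As $T(1)T(-1)=1$, formula \eqref{rec} becomes
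\[
x=y+c+\frac12\log\frac{T(-1)}{T(1)},\qquad u+1=\frac12\big(F(-1)e^{c}+F(1)e^{-c}\big),\qquad c=\frac12\log\frac{G(1)}{G(-1)} .
\]

\noindent$\blacktriangleright$ For $\xi<-1/8$ or $\xi>1$, Proposition \ref{proF} and the two-sided bounds of Lemma \ref{lemsol} give $c=c^\lozenge+\mathcal O(t^{-1})$ and $u=u^\lozenge+\mathcal O(t^{-1})$.

\smallskip
\noindent$\blacktriangleright$ For $-1/8<\xi<1$, the four values $F(\pm1),G(\pm1)$ are $1+\mathcal O(t^{-1/2})$. Up to $\mathcal O(t^{-1})$ we thus have $u=\frac12(F(1)+F(-1))-1$ and $c=\frac12(G(1)-G(-1))$. By Proposition \ref{proF}, the coefficients of $t^{-1/2}$ in $u$ and $c$ are
\begin{equation}\label{f12}
f_1=\sum_{\lambda_0}\re\frac{\omega_0\lambda_0}{1-\lambda_0^2},\qquad
f_2=\sum_{\lambda_0}\re\frac{\omega_0\bar\lambda_0}{\lambda_0(1-\lambda_0^2)} .
\end{equation}

We have proved the main result.

\begin{theorem}\label{main}
Let $u$ be the solution of \eqref{nov}--\eqref{ic}, and let $\xi=y/(3t)$ be as in \eqref{y}. Let $K$ and $\lozenge$ be as in Section \ref{sec3}; in particular $K$ may be any single point other than $-1/8$ and $1$. Let $T$ be given by \eqref{T}, and let $u^\lozenge,c^\lozenge$ be the multisoliton \eqref{usol}. The following holds as $t\to+\infty$, uniformly for $\xi\in K$.
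\begin{itemize}
\item[{\rm(i)}] In the regions $\xi<-1/8$ and $\xi>1$,
\begin{align*}
u(x,t)&=u^\lozenge(y,t)+\mathcal O(t^{-1}),\\
x(y,t)&=y+c^\lozenge(y,t)+\frac12\log\frac{T(-1)}{T(1)}+\mathcal O(t^{-1}).
\end{align*}
\item[{\rm(ii)}] In the region $-1/8<\xi<1$ we have $u^\lozenge=c^\lozenge=0$, and for every $\rho>0$,
\begin{align*}
u(x,t)&=f_1t^{-1/2}+\mathcal O(t^{-1+\rho}),\\
x(y,t)&=y+\frac12\log\frac{T(-1)}{T(1)}+f_2t^{-1/2}+\mathcal O(t^{-1+\rho}),
\end{align*}
where $f_1,f_2$ are the bounded functions \eqref{f12}.
\end{itemize}
\end{theorem}

\noindent\textbf{Comparison with Theorem 1 of \cite{YF}.} We refer to the arXiv version. Its spectral variable $z$ is related to ours through the three roots $\lambda_j(z)$. The $j$th entries of $(1,1,1)M$ and $(\lambda_1,\lambda_2,\lambda_3)M$ are $f(\lambda_j)$ and $\lambda_jg(\lambda_j)$, and $T_j(z)$ corresponds to $T(\lambda_j(z))$. At $z=e^{i\pi/6}$ one has $\lambda_1=-1$ and $\lambda_3=1$. The leading term $(u^r+1)(T_1T_3)^{-1/2}-1$ of \cite{YF} therefore reduces to $u^\lozenge$, by Proposition \ref{proT}(a). The set $\lozenge$ of \cite{YF} is one admissible choice for $K=\{\xi\}$. The remaining differences are these.

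\begin{enumerate}
\item The phase defined in \cite{YF} equals $p\big(y/t-3/(1+p^2)\big)$ with $p=z-1/z$, but it is evaluated there without the factor $3$. The critical velocities are $y/t=-3/8$ and $y/t=3$, in agreement with the linearized equation $u_t-u_{txx}+3u_x=0$. Our definition of $\xi$ keeps the values $-1/8$ and $1$.

\item The summand $y$ is missing from the formulas for $x$ in that theorem. The factor written there as $T^2(\zeta_n)$ in the norming constants is to be read as $T(\alpha_n)/T(\beta_n)$.

\item Formulas \eqref{f12} replace the printed coefficients of $t^{-1/2}$. Those omit the factor $|\theta''|^{-1/2}$, and the printed $f_2$ is zero when no solitons are present.

\item The argument of \cite{YF} takes $r=0$ at $z=\pm1$, which are our vertices. We also cover the case $d=1$, in which $|r|=1$ there. By the formula for $a$ in Lemma \ref{jost}, this case occurs for all small nonzero multiples of a Schwartz function with nonzero integral. The genericity assumptions of \cite{YF} hold automatically, by Proposition \ref{data}.
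\end{enumerate}

\end{document}
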